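\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\newcommand{\re}{\mathbb R}
\DeclareMathOperator{\diver}{div}

\title[2D Navier-Stokes equations]{A short proof of the decay estimates for steady solutions to the 2D Navier-Stokes equations with finite generalized Dirichlet integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $v$ be a stationary Navier-Stokes flow outside a disc in $\re^2$ with $\nabla v\in L^q$, $2<q<\infty$, and let $\omega$ be its vorticity. Kozono, Terasawa and Wakasugi proved that $\omega=o(|x|^{-(1/q+1/q^2)})$ and $\nabla v=o(|x|^{-(1/q+1/q^2)}\log|x|)$ as $|x|\to\infty$. We obtain both statements by rescaling two elementary estimates on a fixed disc. The estimate of $\nabla v$ comes from writing the derivative of a weighted mean in two ways, and requires no H\"older estimate of $\omega$, no Cauchy integral and no singular integral. The only results quoted are the weak maximum principle and Morrey's inequality.
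\end{abstract}

\maketitle

\section{Introduction}
\footnote[0]{2020 Mathematics Subject Classification. 35Q30; 35B40; 76D05}

This note concerns the behavior at infinity of a velocity field $v=(v_1,v_2)$ which, together with a pressure $p$, solves
\begin{equation}\label{sns}
\left\{\begin{array}{l}
-\Delta v+(v\cdot\nabla)v+\nabla p=0,\\
\diver v=0
\end{array}\right.
\end{equation}
in the region $\{x\in\re^2;\ r=|x|>r_0\}$, where $r_0>0$. No boundary condition is imposed. The vorticity is $\omega=\partial_1v_2-\partial_2v_1$.

The solutions constructed by Leray \cite{Le} have $\nabla v\in L^2$. For bounded solutions in this class, Gilbarg--Weinberger \cite{GiWe} obtained the rates $\omega=o(r^{-3/4})$ and $\nabla v=o(r^{-3/4}\log r)$. Boundedness, and even convergence of $v$ at infinity, later turned out to be automatic; see Amick \cite{Am} and Korobkov--Pileckas--Russo \cite{KoPiRu}. Kozono--Terasawa--Wakasugi \cite{KTW1} studied the condition
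\begin{equation}\label{gdi}
\int_{r>r_0}|\nabla v|^q\,dx<\infty\quad\mbox{for some } q\in(2,\infty),
\end{equation}
which allows $v$ to grow. Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{KTW1}}]\label{thm1}
If a smooth solution $v$ of \eqref{sns} in $\{r>r_0\}$ satisfies \eqref{gdi}, then, as $|x|\to\infty$ and uniformly with respect to the direction of $x$,
\begin{align}
|\omega(x)|&=o\bigl(|x|^{-(1/q+1/q^2)}\bigr),\label{estomega}\\
|\nabla v(x)|&=o\bigl(|x|^{-(1/q+1/q^2)}\log|x|\bigr).\label{estgrad}
\end{align}
\end{theorem}

The proof in \cite{KTW1} follows the scheme of \cite{GiWe}. For \eqref{estomega}, it establishes a weighted energy estimate in the whole exterior region, selects a good circle in each dyadic annulus, and applies the maximum principle between consecutive circles. The proof of \eqref{estgrad} is longer. A differential inequality for the local Dirichlet integral of $\omega$ and Morrey's Dirichlet growth theorem first give a H\"older estimate of $\omega$. The Cauchy--Pompeiu formula for $v_1-iv_2$ is then differentiated, and the resulting singular integral is split at an optimized radius.

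The same authors extended \eqref{estomega} to general elliptic equations by the same scheme in \cite{KTW2}. Their level set method in \cite{KTW3} assumes a drift of size $O(|x|^{-1})$ and a sign condition on the solution, so it does not cover Theorem \ref{thm1}. We know of no other proof of \eqref{estgrad}.

Our proof takes place on a single disc. Write $B_\rho=\{|y|<\rho\}$. For a solution with $|v|\le K$ in $B_3$, where $K\ge2$, we show that
\[
\sup_{B_1}|\omega|^q\le CK^{1/2}\int_{B_3}|\omega|^q\,dy,
\qquad
|\nabla v(0)|\le C\int_{B_1}|\nabla v|\,dy+C\log K\,\sup_{B_1}|\omega|.
\]
Theorem \ref{thm1} is what these inequalities become after scaling. The main simplification is in the second one. We consider a weighted mean of $\nabla v$ over $B_t$. For a suitable weight, its derivative in $t$ is $t^{-1}$ times the integral of the rescaled vorticity against the \emph{Laplacian} of a test function. This derivative is therefore at most $Ct^{-1}\sup|\omega|$, and by the vorticity equation it is also at most $CK\sup|\omega|$. Integrating the smaller bound gives $\log K$. This replaces both the H\"older estimate and the analysis of the Cauchy integral.

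\begin{remark}
{\rm (i)} The ingredients of the first inequality, namely an energy identity, integration along circles and the maximum principle, are those of \cite{GiWe}. Their application to $|\omega|^q$ is from \cite{KTW1}, and a related energy occurs in Bildhauer--Fuchs--Zhang \cite{BiFuZh}. What we change is to center the circles near the point under consideration and to average over their radii. This removes the weighted estimate and the sequence of good circles. For local bounds with more general divergence-free drifts, see Albritton--Dong \cite{AlDo}.

\noindent
{\rm (ii)} The second inequality belongs to the family of logarithmic inequalities of Brezis--Gallouet \cite{BrGa} and Beale--Kato--Majda \cite{BeKaMa}. Carrillo--Pan--Zhang--Zhao \cite{CPZZ} combined the former with scaling to study the decay of three-dimensional flows. Recovering a function by integrating over the scale of a mollifier is the idea of Calder\'on's reproducing formula \cite{Ca}. None of these results is used below.
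\end{remark}

As in \cite{KTW1}, a Liouville type theorem follows. It was also obtained by Wang \cite{Wa}.

\begin{corollary}[Liouville type theorem]\label{cor1}
A smooth solution $v$ of \eqref{sns} in $\re^2$ with $\nabla v\in L^q(\re^2)$ for some $q\in(2,\infty)$ is constant.
\end{corollary}

The results of \cite{KTW1} on the non-stationary equations are independent of Theorem \ref{thm1} and are not treated here.

\section{Proof of Theorem \ref{thm1}}

With $\nabla^\perp=(-\partial_2,\partial_1)$, every smooth solution of \eqref{sns} satisfies
\begin{equation}\label{vor}
\Delta v=\nabla^\perp\omega,\qquad
\Delta\omega=v\cdot\nabla\omega=\diver(\omega v).
\end{equation}
We quote two textbook facts.
\begin{itemize}
\item \emph{The weak maximum principle} \cite[Theorem 3.1]{GiTr}. If $B$ is a disc, $b$ is a bounded vector field, and $u\in C^2(B)\cap C(\overline B)$ satisfies $\Delta u-b\cdot\nabla u\ge0$ in $B$, then $\sup_Bu=\max_{\partial B}u$.
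\item \emph{Morrey's inequality} \cite[Section 5.6.2]{Ev}. If $2<q<\infty$ and $f\in C^1(\re^2)$, then $|f(x)-f(0)|\le C(q)|x|^{1-2/q}\|\nabla f\|_{L^q(\re^2)}$.
\end{itemize}
In the next two lemmas, $v$ is a smooth solution of \eqref{sns} in a neighborhood of $\overline{B_3}$, the number $K\ge2$ satisfies $|v|\le K$ in $B_3$, and $C$ stands for absolute constants.

\subsection{Local estimate of the vorticity}

\begin{lemma}\label{lem1}
For $2\le q<\infty$,
\[
\sup_{B_1}|\omega|^q\le CK^{1/2}\int_{B_3}|\omega|^q\,dy.
\]
\end{lemma}

\begin{proof}
Put $L=\Delta-v\cdot\nabla$ and $u=|\omega|^q\in C^2$. Since $L\omega=0$,
\[
Lu=q(q-1)|\omega|^{q-2}|\nabla\omega|^2\ge0,
\qquad
|\nabla u|^2=\frac{q}{q-1}\,u\,Lu\le2u\,Lu.
\]
In particular, $|\nabla u|\le K^{1/2}u+K^{-1/2}Lu$.

On a circle, the maximum of $u$ is at most its mean plus its total variation. Hence the maximum principle gives, for $1<\rho<2$,
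\[
\sup_{B_1}u\le\max_{\partial B_\rho}u\le\int_{\partial B_\rho}\bigl(u+|\nabla u|\bigr)\,ds.
\]
Integrating in $\rho$, we obtain
\[
\sup_{B_1}u\le 2K^{1/2}\int_{B_2}u\,dy+K^{-1/2}\int_{B_2}Lu\,dy.
\]
To bound the last integral, fix $\eta\in C_0^\infty(B_3)$ with $\eta\ge0$ and $\eta=1$ on $B_2$. As $\diver v=0$,
\[
\int_{B_2}Lu\,dy\le\int_{B_3}\eta\,Lu\,dy
=\int_{B_3}u\,(\Delta\eta+v\cdot\nabla\eta)\,dy\le CK\int_{B_3}u\,dy.\qedhere
\]
\end{proof}

\subsection{Local estimate of the derivative of the velocity}

\begin{lemma}\label{lem2}
We have
\[
|\nabla v(0)|\le C\int_{B_1}|\nabla v|\,dy+C\log K\,\sup_{B_1}|\omega|.
\]
\end{lemma}

\begin{proof}
All integrals in $y$ are over $B_1$. Fix a radial function $\zeta\in C_0^\infty(B_1)$ equal to $|y|^2/(8\pi)$ near the origin, and set $\phi=-\rho^{-1}\partial_\rho\Delta\zeta$, where $\rho=|y|$. Since $\Delta\zeta=1/(2\pi)$ near the origin, $\phi$ belongs to $C_0^\infty(B_1)$, and
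\begin{equation}\label{weight}
\phi\,y=-\nabla\Delta\zeta,\qquad \int\phi\,dy=2\pi\Delta\zeta(0)=1.
\end{equation}
For a function $f$ we write $f_t(y)=f(ty)$, so that $t\,\partial_tf_t=y\cdot\nabla(f_t)$. Fix $j\in\{1,2\}$ and define
\[
g(t)=\int\phi\,(\partial_jv)_t\,dy\qquad(0\le t\le1).
\]
Then $g(0)=\partial_jv(0)$ and $|g(1)|\le C\int|\nabla v|\,dy$. By \eqref{vor},
\begin{equation}\label{scaled}
\Delta\bigl[(\partial_jv)_t\bigr]=\partial_j\nabla^\perp(\omega_t),
\qquad
\Delta(\omega_t)=t\diver(\omega_tv_t).
\end{equation}
Put $Z=\partial_j\nabla^\perp\zeta$. Using \eqref{weight} and the first identity in \eqref{scaled}, and integrating by parts, we find
\[
t\,g'(t)=\int\phi\,(y\cdot\nabla)\bigl[(\partial_jv)_t\bigr]\,dy
=\int\Delta\zeta\;\Delta\bigl[(\partial_jv)_t\bigr]\,dy
=\int\omega_t\,\Delta Z\,dy.
\]
The second identity in \eqref{scaled}, tested against $Z$, now gives two expressions for $g'$:
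\[
g'(t)=\frac1t\int\omega_t\,\Delta Z\,dy=-\int\omega_t\,(v_t\cdot\nabla)Z\,dy
\qquad(0<t\le1).
\]
Thus $|g'(t)|\le C\min\{t^{-1},K\}\sup_{B_1}|\omega|$. The lemma follows from $g(0)=g(1)-\int_0^1g'(t)\,dt$, because
\[
\int_0^1\min\{t^{-1},K\}\,dt=1+\log K\le3\log K.\qedhere
\]
\end{proof}

\subsection{Proof of the decay estimates and Corollary \ref{cor1}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Here $C$ may depend on $q$ and on the solution, but not on $x$. Let $\chi$ be a smooth function equal to $0$ for $r\le r_0+1$ and to $1$ for $r\ge r_0+2$. Then $\nabla(\chi v)\in L^q(\re^2)$, and Morrey's inequality yields
\begin{equation}\label{growth}
|v(z)|\le C|z|^{1-2/q}\qquad(|z|\ge r_0+2).
\end{equation}
Let $|x|=4R$ with $R\ge r_0+2$. For $y\in\overline{B_3}$ we have $R\le|x+Ry|\le7R$. The field $V(y)=Rv(x+Ry)$ solves \eqref{sns} near $\overline{B_3}$, with vorticity $\Omega(y)=R^2\omega(x+Ry)$. By \eqref{growth}, both lemmas apply to $V$ with $K=CR^{2-2/q}\ge2$. Moreover,
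\[
\|\nabla V\|_{L^q(B_3)}\le R^{2-2/q}\varepsilon(R),
\qquad
\varepsilon(R):=\|\nabla v\|_{L^q(\{r>R\})}.
\]
Since $|\Omega|\le2|\nabla V|$, Lemma \ref{lem1} gives
\[
R^2|\omega(x)|\le\sup_{B_1}|\Omega|\le CK^{1/(2q)}R^{2-2/q}\varepsilon(R)
\le CR^{2-(1/q+1/q^2)}\varepsilon(R).
\]
Inserting this bound for $\sup_{B_1}|\Omega|$ into Lemma \ref{lem2}, and using H\"older's inequality and $\log K\le C\log R$, we get
\[
R^2|\nabla v(x)|=|\nabla V(0)|
\le CR^{2-2/q}\varepsilon(R)+CR^{2-(1/q+1/q^2)}\varepsilon(R)\log R.
\]
Finally, $2/q>1/q+1/q^2$, and $\varepsilon(R)\to0$ as $R\to\infty$ by \eqref{gdi}. This proves \eqref{estomega} and \eqref{estgrad}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Theorem \ref{thm1}, $\omega$ and $\nabla v$ tend to zero at infinity. The maximum principle applied to $\pm\omega$ gives $\omega\equiv0$. By \eqref{vor}, the entries of $\nabla v$ are then harmonic, so they vanish for the same reason.
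\end{proof}

\begin{remark}
Lemma \ref{lem1} allows $q=2$. If $\nabla v\in L^2$ and $v$ is bounded, the proof above, with $K=CR$, gives the rates $\omega=o(r^{-3/4})$ and $\nabla v=o(r^{-3/4}\log r)$ of Gilbarg--Weinberger \cite{GiWe}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AlDo} D. Albritton and H. Dong, \emph{Regularity properties of passive scalars with rough divergence-free drifts}, arXiv:2107.12511.

\bibitem{Am} C. J. Amick, \emph{On Leray's problem of steady Navier-Stokes flow past a body in the plane}, Acta Math. \textbf{161} (1988), 71--130.

\bibitem{BeKaMa} J. T. Beale, T. Kato and A. Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. \textbf{94} (1984), 61--66.

\bibitem{BiFuZh} M. Bildhauer, M. Fuchs and G. Zhang, \emph{Liouville-type theorems for steady flows of degenerate power law fluids in the plane}, J. Math. Fluid Mech. \textbf{15} (2013), 583--616.

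\bibitem{BrGa} H. Brezis and T. Gallouet, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. \textbf{4} (1980), 677--681.

\bibitem{Ca} A. P. Calder\'on, \emph{Intermediate spaces and interpolation, the complex method}, Studia Math. \textbf{24} (1964), 113--190.

\bibitem{CPZZ} B. Carrillo, X. Pan, Q. S. Zhang and N. Zhao, \emph{Decay and vanishing of some D-solutions of the Navier-Stokes equations}, arXiv:1808.10386.

\bibitem{Ev} L. C. Evans, \emph{Partial Differential Equations}, 2nd ed., American Mathematical Society, 2010.

\bibitem{GiTr} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{GiWe} D. Gilbarg and H. F. Weinberger, \emph{Asymptotic properties of steady plane solutions of the Navier-Stokes equations with bounded Dirichlet integral}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{5} (1978), 381--404.

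\bibitem{KoPiRu} M. Korobkov, K. Pileckas and R. Russo, \emph{On convergence of arbitrary D-solution of steady Navier-Stokes system in 2D exterior domains}, arXiv:1802.04656.

\bibitem{KTW1} H. Kozono, Y. Terasawa and Y. Wakasugi, \emph{Asymptotic properties of steady and nonsteady solutions to the 2D Navier-Stokes equations with finite generalized Dirichlet integral}, Indiana Univ. Math. J. \textbf{71} (2022); arXiv:1903.09969.

\bibitem{KTW2} H. Kozono, Y. Terasawa and Y. Wakasugi, \emph{Asymptotic behavior of solutions to elliptic and parabolic equations with unbounded coefficients of the second order in unbounded domains}, arXiv:2004.13468.

\bibitem{KTW3} H. Kozono, Y. Terasawa and Y. Wakasugi, \emph{Asymptotic behavior of solutions to elliptic equations in 2D exterior domains}, arXiv:2406.12245.

\bibitem{Le} J. Leray, \emph{\'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique}, J. Math. Pures Appl. \textbf{12} (1933), 1--82.

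\bibitem{Wa} W. Wang, \emph{Liouville-type theorems for the planer stationary MHD equations with growth at infinity}, arXiv:1903.05989.

\end{thebibliography}

\end{document}
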